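# Perfect Reflection and Transmission of Discrete Solitons in Networks of Arbitrary Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study broad solitons of the discrete nonlinear Schrödinger equation on a chain with a graph attached to one site. The graph may be weighted, infinite, or dependent on the soliton width $\gamma$. We prove that, as $\gamma\to\infty$, a soliton of momentum $k$ is perfectly reflected if and only if the Green function of the graph at the complex energy $2\cos(k+i/\gamma)$ diverges. It is perfectly transmitted if and only if this Green function tends to zero. The criterion follows from two-sided bounds whose constants do not depend on the graph, and it extends to networks with any number of leads. Outside these two regimes, plane-wave theory can be wrong by almost the whole norm.

**A graph attached to a chain acts as a filter for solitons. The usual design rule replaces the soliton by a plane wave and reads the resonant momenta off the energy levels of the graph. A large graph, however, can have levels much closer together than the bandwidth of the soliton, and it can hold the field long enough for the nonlinearity to detune them. We give a rule that holds for every graph and for the full nonlinear dynamics. It involves one number, the response of the graph at a momentum whose imaginary part is the inverse soliton width. As applications we find the exact size at which chains, Cayley trees and loops lose their resonances, and we show that no graph attached to a single site can be a band-pass filter.**

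## I. Introduction

Burioni, Cassi, Sodano, Trombettoni and Vezzani [1] considered the discrete nonlinear Schrödinger equation (DNLSE) on a chain whose site $0$ is linked to a site $\alpha$ of a finite graph $G^0$. They argued that a large, fast soliton is fully reflected when $2\cos k$ is an energy level of $G^0$, and fully transmitted when it is a level of $G^r=G^0\setminus\alpha$. Their argument replaces the soliton by a linear plane wave, following [2,3], and is supported by numerics. It was later applied to filters [4] and to graphs inserted at two sites [5].

The plane-wave problem is now well understood. Side-coupled chains were solved in [6]. Childs et al. [7] gave precise eigenvector conditions for perfect reflection and transmission, and Gerrard, Asaka and Sakai [8] treated general two-terminal graphs. On the nonlinear side, rigorous results exist for fast solitons in the continuum. They concern a delta impurity [9], the vertex of a star graph [10] and a fixed potential [11]. These scatterers do not retain a finite fraction of the norm during the collision, so the nonlinearity is then a small perturbation.

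For general graphs this is no longer true. A soliton has nonlinear coefficient $\Lambda\sim1/\gamma$, and its collision lasts a time of order $\gamma$. If a finite fraction of the norm is stored on a few sites, it acquires a nonlinear phase of order one. This is the regime of nonlinear Fano resonances [12]. Section V shows that plane-wave theory can then fail completely.

We prove that the conditions for *perfect* reflection and transmission nevertheless remain linear, for every graph. The reason is that almost perfect scattering leaves little norm inside the network at any time. We establish this separately for the linear and the nonlinear dynamics. The resulting criterion is necessary and sufficient, and it gives that of [1] for a fixed finite graph. We know of no earlier soliton scattering theorem that is uniform over all networks.

Two tools are borrowed. The description of leads by a damping term comes from coupled-mode and reaction theory [13]. The replacement of a bandwidth average by one complex frequency is known in linear optics [14].

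The paper is organized as follows. Section II introduces wave packets on a chain, and Section III the scattering problem. Section IV states and proves the criterion. Sections V–VII treat linear chains, Cayley trees and further examples. Section VIII contains our conclusions.

## II. Wave packets on a chain

On a chain the DNLSE is

$$i\partial_\tau\psi_n=-\tfrac12(\psi_{n+1}+\psi_{n-1})+\Lambda|\psi_n|^2\psi_n .\tag{1}$$

Fix $k\in(0,\pi)$ and put $\mu=-\cos k$, $v=\sin k$ and $s=v\tau/\gamma$. For a profile $W$, the incoming and outgoing packets on a half-line $n\ge1$ are

$$I[W]_n=\gamma^{-1/2}e^{-i\mu\tau-ikn}\,W(s+n/\gamma),\qquad O[W]_n=\gamma^{-1/2}e^{-i\mu\tau+ikn}\,W(s-n/\gamma).\tag{2}$$

We use three elementary facts. Their constants depend on $k$ and on the $H^2$ norms of the profiles.

* **(P1)** Both packets solve the linear part of (1) on $n\ge1$ with an $\ell^2$ residual $O(\gamma^{-2})$, the value at $n=0$ being given by (2). This is Taylor's formula.
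* **(P2)** Norms and scalar products of incoming packets equal those of their profiles in $L^2(s,\infty)$, up to $O(1/\gamma)$. The same holds for outgoing packets with $L^2(-\infty,s)$. Indeed, sampling $W$ with step $1/\gamma$ gives a step function within $\|W'\|_2/\gamma$ of $W$.
* **(P3)** $\langle I[W_1],O[W_2]\rangle=O(1/\gamma)$. This follows by summation by parts, since $e^{2ik}\neq1$.

The incident profile $F$ is fixed and smooth, and we assume

$$\|F\|_2=1,\qquad |F^{(r)}(s)|\le C e^{-|s|}\quad(0\le r\le3),\qquad |\Lambda|\le\lambda/\gamma .\tag{3}$$

For $\cos k<0$ this includes the Gaussian solitons of [1], with $F\propto e^{-s^2}$ and $\Lambda=2\sqrt\pi|\cos k|/\gamma$. It also includes the envelope solitons $F=\operatorname{sech}(s)/\sqrt2$ with $\Lambda=2|\cos k|/\gamma$. We write $\hat F(\zeta)=(2\pi)^{-1/2}\int F(s)e^{i\zeta s}ds$ and $\kappa=\Lambda\gamma/v$.

Throughout, $c$, $C$ and the constants in $O(\cdot)$ depend **only on $k$, $\lambda$ and $F$**, unless stated otherwise. They are uniform for $k$ in compact subsets of $(0,\pi)$.

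## III. DNLSE on networks

A *network* consists of a core and $m$ leads. The core is a finite or countable set $X$ with a bounded real symmetric operator $H_X$. Lead $j$ has sites $(j,n)$ with $n\ge1$, and is attached to a site $x_j\in X$, also denoted $(j,0)$. The $x_j$ need not be distinct.

On the leads, $H$ is the hopping operator of (1). On the core,
$$(H\psi)|_X=H_X\psi|_X-\tfrac12\sum_j\psi(j,1)\,\delta_{x_j}.$$
The equation

$$i\partial_\tau\psi=H\psi+\Lambda|\psi|^2\psi\tag{4}$$

has global solutions in $\ell^2$ and conserves the norm. We write $N(s)=\|\psi|_X\|^2$ for the norm stored in the core, and $I_j,O_j$ for the packets (2) on lead $j$.

At time $s_-$ we take $\psi=I_1[F]/\|I_1[F]\|$, and we observe the solution at time $s_+$. We assume $\gamma\ge3$ and

$$s_-\le-\log\gamma,\qquad s_+\ge\log\gamma,\qquad M:=s_+-s_-\le c_0\sqrt\gamma .\tag{5}$$

Here $c_0>0$ is a small constant depending on $k,\lambda,F$. The total time may thus be of order $\gamma^{3/2}$, while the collision lasts a time of order $\gamma$. Put $\eta=M/\gamma$, so that $\eta\to0$ as $\gamma\to\infty$.

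Given a lead $j$ and a phase $\theta$, the distance from perfect passage into lead $j$ is

$$\varepsilon=\big\|\psi-e^{i\theta}O_j[F]\big\|\quad\text{at }s=s_+ .\tag{6}$$

Let $Q\Phi=(\Phi(x_1),\dots,\Phi(x_m))$. For $\operatorname{Im}\omega>0$ define

$$H_{\rm eff}=H_X-\tfrac12e^{ik}Q^*Q,\qquad S(\omega)=-1-iv\,Q(H_{\rm eff}-\omega)^{-1}Q^* .\tag{7}$$

The matrix $S$ is holomorphic and symmetric, and we show below that $|S_{ij}|\le1$. For a finite core, its limit at $\omega=\mu$ is the plane-wave scattering matrix. Set

$$h(\zeta)=1-e^{-i\theta}S_{j1}(\mu+v\zeta/\gamma),\qquad \varepsilon_{\rm lin}^2=2\int_{\mathbb R}\operatorname{Re}h(\zeta)\,|\hat F(\zeta)|^2d\zeta ,\tag{8}$$

using boundary values on the real axis.

**Graphs attached to one site.** The geometry of [1] is $X=\{0\}\cup G^0$ with $x_1=x_2=0$. On $G^0$ we have $H_X=-\frac12A^0$, where $A^0$ is the adjacency matrix, possibly with weights and on-site terms. The site $0$ has no potential and is coupled to $G^0$ by $-\frac12b$, for a real vector $b\ne0$. A single link means $b=\delta_\alpha$.

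The coefficients $\mathcal R$ and $\mathcal T$ are the squared norms of $\psi$ on leads 1 and 2 at time $s_+$. The Green function of the graph is

$$g(E)=\langle b,(E-A^0)^{-1}b\rangle,\qquad g_\gamma=g\big(2\cos(k+i/\gamma)\big).\tag{9}$$

Taking a Schur complement in (7) at $\omega=\mu+v\zeta/\gamma$ gives $S_{21}=t$ and $S_{11}=t-1$, where

$$t(\zeta)=\frac{2iv}{2iv+2v\zeta/\gamma+g(2\cos k-2v\zeta/\gamma)} .\tag{10}$$

Reflection corresponds to $j=1$, $\theta=\pi$, $h=t$. Transmission corresponds to $j=2$, $\theta=0$, $h=1-t$. We denote the two values of $\varepsilon_{\rm lin}$ by $\varepsilon_R$ and $\varepsilon_T$.

## IV. A uniform criterion for resonant scattering

**Theorem 1.** *Under (3) and (5), for every network, every lead $j$ and every phase $\theta$,*

$$|\varepsilon-\varepsilon_{\rm lin}|\le C\big(\min(\varepsilon,\varepsilon_{\rm lin})^{3/2}+\eta\big),\tag{11}$$

$$c\,|h(i)|-C\eta\;\le\;\varepsilon\;\le\;C\sqrt{\operatorname{Re}h(i)}+C\eta .\tag{12}$$

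*Hence, along any sequence of networks with $\gamma\to\infty$, one has $\min_\theta\varepsilon\to0$ if and only if $|S_{j1}(\mu+iv/\gamma)|\to1$.*

**Theorem 2.** *Under (3) and (5), for every graph attached to one site,*

$$\frac{c}{(1+|g_\gamma|)^2}-C\eta^2\;\le\;1-\mathcal R\;\le\;\frac{C}{1+|g_\gamma|}+C\eta^2,\tag{13}$$

$$\frac{c\,|g_\gamma|^2}{(1+|g_\gamma|)^2}-C\eta^2\;\le\;1-\mathcal T\;\le\;C\Big(|g_\gamma|+\frac1\gamma\Big).\tag{14}$$

*Hence, along any sequence of graphs with $\gamma\to\infty$,*

$$\mathcal R\to1\iff|g_\gamma|\to\infty,\qquad\qquad \mathcal T\to1\iff g_\gamma\to0 .$$

*Moreover,*

$$\sqrt{1-\mathcal R+\mathcal T}=\varepsilon_R+O(\varepsilon_R^{3/2}+\eta),\qquad \sqrt{1-\mathcal T+\mathcal R}=\varepsilon_T+O(\varepsilon_T^{3/2}+\eta).\tag{15}$$

Equation (15) gives the loss to leading order whenever $\eta\ll\varepsilon_{R}\ll1$ or $\eta\ll\varepsilon_{T}\ll1$, however dense or narrow the resonances are. Section VII shows that the powers of $|g_\gamma|$ in (13) and (14) are optimal.

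For a fixed finite graph with a single link, $g(E)=\det(E-A^r)/\det(E-A^0)$, where $A^r$ is the matrix of $G^r$. Thus $\mathcal R\to1$ exactly when $2\cos k$ has larger multiplicity in $A^0$ than in $A^r$, and $\mathcal T\to1$ exactly when it has smaller multiplicity. This is the criterion of [1], with levels common to both graphs counted correctly (compare [7]), now for the nonlinear equation.

We prove the theorems in five steps.

### A. The linear core

Consider the damped and driven system

$$i\Phi'=\frac\gamma v(H_{\rm eff}-\mu)\Phi+i\sqrt\gamma\,F\,Q^*e_1,\qquad B=\sqrt\gamma\,Q\Phi-Fe_1 ,\tag{16}$$

where the prime denotes $d/ds$. Since $\operatorname{Im}H_{\rm eff}=-\frac v2Q^*Q\le0$, the undriven flow is a contraction. Duhamel's formula therefore defines a solution with $\Phi(-\infty)=0$. Direct computation gives

$$\frac{d}{ds}\|\Phi\|^2=|F|^2-|B|^2 .\tag{17}$$

The derivatives of $\Phi$ solve (16) with the derivatives of $F$ as input. Hence $\|B\|_{H^3}\le\|F\|_{H^3}$, whatever the network.

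For $\operatorname{Im}\zeta>0$, the input $e^{-i\zeta s}$ produces the output $e^{-i\zeta s}S(\mu+v\zeta/\gamma)e_1$. The corresponding $\|\Phi\|$ is nondecreasing, so (17) gives $\|Se_1\|\le1$. The same holds for the other leads. In particular,

$$\operatorname{Re}h\ge\tfrac12|h|^2 .\tag{18}$$

Taking the Fourier transform of (16) for $0<\operatorname{Im}\zeta<1$ and letting $\operatorname{Im}\zeta\to0$ gives $\hat B_j=S_{j1}\hat F$.

Put $\Delta=B-e^{i\theta}Fe_j$. By (17),

$$a(s)^2:=\|\Phi(s)\|^2+\int_{-\infty}^s|\Delta|^2=-2\operatorname{Re}\int_{-\infty}^se^{-i\theta}\bar F\,\Delta_j .$$

By Plancherel's theorem, $a(\infty)=\varepsilon_{\rm lin}$. Hence $\|\Delta\|_2\le\varepsilon_{\rm lin}\le2$. The Cauchy–Schwarz inequality, applied to the last integral and to its complement, now gives

$$\|\Phi(s)\|^2\le C\varepsilon_{\rm lin}\,e^{s}\quad(s\le0),\qquad |a(s_+)-\varepsilon_{\rm lin}|\le C/\gamma .\tag{19}$$

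For the second bound we used $|a(s_+)^2-\varepsilon_{\rm lin}^2|\le C\varepsilon_{\rm lin}e^{-s_+}$.

### B. Comparison solutions on the lattice

Define $U=e^{-i\mu\tau}\Phi$ on the core. On lead $l$ put

$$U=\delta_{l1}I_1[F]+O_l[B_l]+\gamma^{-1/2}e^{-i\mu\tau}D_l(s)\,e^{-(n-1)/\gamma}\,\frac{\sin kn}{v},\tag{20}$$

$$D_l(s)=\delta_{l1}e^{-ik}\big[F(s)-F(s+1/\gamma)\big]+e^{ik}\big[B_l(s)-B_l(s-1/\gamma)\big].$$

At $n=0$, formula (20) equals $U(x_l)$, by the definition of $B$. At $n=1$ it equals
$$e^{-i\mu\tau}\big[e^{ik}\Phi(x_l)-2iv\gamma^{-1/2}\delta_{l1}F\big].$$
Substituting this value shows that, on the core,

$$(i\partial_\tau-H)U=\frac v\gamma e^{-i\mu\tau}\Big[i\Phi'-\frac\gamma v(H_{\rm eff}-\mu)\Phi-i\sqrt\gamma\,FQ^*e_1\Big].\tag{21}$$

This vanishes by (16).

The $H^3$ bounds give $|D|+|D'|\le C/\gamma$. The vector $\gamma^{-1/2}e^{-n/\gamma}\sin kn$ has bounded norm, and $H-\mu$ maps it to $O(1/\gamma)$ on the lead. The last term of (20) therefore has norm $O(1/\gamma)$ and residual $O(\gamma^{-2})$. With (P1) and (P2) we obtain

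$$\|(i\partial_\tau-H)U\|\le C\gamma^{-2},\qquad\|U\|\le C,\qquad\sup_{\rm leads}|U|\le C\gamma^{-1/2}.\tag{22}$$

By (17), $\|\Phi(s_-)\|^2+\int_{-\infty}^{s_-}|B|^2\le C\gamma^{-2}$. Hence $U=I_1[F]+O(1/\gamma)$ at $s_-$.

We also need a solution that has the ideal form *after* the collision. Let $\tilde U$ be constructed like $U$, with input $\overline{F(-s)}$ on lead $j$ and target lead 1. Put $V(\tau)=e^{i\theta}\overline{\tilde U(-\tau)}$. Since $H$ is real, $V$ satisfies (22), and $V=e^{i\theta}O_j[F]+O(1/\gamma)$ at $s_+$.

The reversed problem has the same $\varepsilon_{\rm lin}$, because $S_{1j}=S_{j1}$ and $|\hat F|$ is unchanged. Let $Y=U$ for $s\le0$ and $Y=V$ for $s>0$. By (19),

$$N_Y(s):=\|Y|_X\|^2\le C\varepsilon_{\rm lin}\,e^{-|s|}.\tag{23}$$

By (22) and the self-adjointness of $H$, the distance $\|U-V\|$ changes by $O(\eta)$ over $[s_-,s_+]$. By (P2) it equals $a(s_+)+O(1/\gamma)$ at $s_+$. Therefore

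$$\|U-V\|=\varepsilon_{\rm lin}+O(\eta)\quad\text{at }s=0 .\tag{24}$$

### C. The nonlinear estimate

Put $w=\psi-Y$ and $d=\|w\|$, so that $d\le C$. Then $d(s_-)=O(1/\gamma)$ and $d(s_+)=\varepsilon+O(1/\gamma)$.

At each site, $\operatorname{Im}(\bar w|\psi|^2\psi)=|\psi|^2\operatorname{Im}(\bar wY)$. Hence $|d'|\le C/\gamma+|\kappa|\,\||\psi|^2Y\|$ for almost every $s$. On the leads we use $|\psi|^2\le2|Y|^2+2|w|^2$ and (22). On the core we use $|\psi|^2\le N$. This gives

$$|d'|\le C\big(\gamma^{-1}+\gamma^{-1/2}d^2+N\,N_Y^{1/2}\big)\tag{25}$$

on each of the intervals $[s_-,0]$ and $(0,s_+]$. Let $\delta_0$ be a small constant, fixed below.

*Case $\varepsilon_{\rm lin}\le\delta_0$.* Let $d_*$ be the supremum of $d$ on one of the two intervals. Insert $N\le2N_Y+2d^2$ and (23) into (25). The total variation of $d$ on that interval is then at most

$$C\big(\eta+\varepsilon_{\rm lin}^{3/2}\big)+C\big(c_0+\varepsilon_{\rm lin}^{1/2}\big)d_*^2 .\tag{26}$$

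Since $d_*\le C$, the last term is at most $d_*/2$ if $c_0$ and $\delta_0$ are small.

On the first interval this yields $d_*\le C(\eta+\varepsilon_{\rm lin}^{3/2})$. By (24), $d(0^+)=\varepsilon_{\rm lin}+O(\eta+\varepsilon_{\rm lin}^{3/2})$. On the second interval we therefore get $d_*\le C(\varepsilon_{\rm lin}+\eta)$. Inserting this in (26) gives

$$|\varepsilon-\varepsilon_{\rm lin}|\le C\big(\varepsilon_{\rm lin}^{3/2}+\eta\big).$$

We fix $\delta_0$ so small that this implies $\varepsilon_{\rm lin}\le2\varepsilon+C\eta$. Then (11) follows.

*Case $\varepsilon_{\rm lin}>\delta_0$.* We must exclude that the nonlinearity creates a perfect resonance which is absent from the linear problem. We first show that, for every $\ell\in(0,1)$ and $s_0\in[s_-,s_+]$,

$$N(s_0)\le C(\varepsilon+\ell)+C_\ell\,c_0 ,\tag{27}$$

where $C_\ell$ may also depend on $\ell$.

Take a smooth $\chi$ with $0\le\chi\le1$, $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Define
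$$F_\pm(\sigma)=F(\sigma)\,\chi\big(\pm(\sigma-s_0)/\ell\big).$$
Let $\varphi_+=I_1[F_+]$ for $s\le s_0$, and $\varphi_-=e^{i\theta}O_j[F_-]$ for $s\ge s_0$. Both are extended by zero to the rest of the network.

In these time ranges, formula (2) vanishes at $n=0$ and is at most $C_\ell\gamma^{-5/2}$ at $n=1$. So $\|(i\partial_\tau-H)\varphi_\pm\|\le C_\ell\gamma^{-2}$. Since $\sum|\psi|^3\le1$,

$$\Big|\frac d{ds}\langle\varphi_\pm,\psi\rangle\Big|\le C_\ell\gamma^{-1}+C\gamma^{-1/2}.$$

We integrate from $s_-$ to $s_0$ for $\varphi_+$, and from $s_0$ to $s_+$ for $\varphi_-$. Using (P2) and (6), we find at $s_0$

$$\operatorname{Re}\langle\varphi_++\varphi_-,\psi\rangle\ge\int(\bar F_++\bar F_-)F-C\varepsilon-C_\ell c_0\ge1-C(\ell+\varepsilon)-C_\ell c_0 .$$

The vector $\varphi_++\varphi_-$ is supported on the leads. By (P2) and (P3), its norm is at most $1+C_\ell/\gamma$. The left side is therefore at most $(1+C_\ell/\gamma)\sqrt{1-N(s_0)}$, which proves (27).

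Now integrate (25), using only $d\le C$ and $N_Y^{1/2}\le Ce^{-|s|/2}$. Together with (24) and (27), this gives

$$\delta_0<\varepsilon_{\rm lin}\le\varepsilon+C\big(c_0+\sup N\big)\le C(\varepsilon+\ell)+C_\ell c_0 .$$

Choosing first $\ell$ and then $c_0$ small, we obtain $\varepsilon\ge c$. Both $\varepsilon$ and $\varepsilon_{\rm lin}$ now lie between positive constants, so (11) holds.

In both cases we have also shown

$$c\,\varepsilon_{\rm lin}-C\eta\le\varepsilon\le C(\varepsilon_{\rm lin}+\eta),\qquad\sup_s d\le C(\varepsilon_{\rm lin}+\eta).\tag{28}$$

These constants remain valid if $c_0$ is decreased further.

### D. From real to complex energy

We claim that

$$c\,|h(i)|\le\varepsilon_{\rm lin}\le C\sqrt{\operatorname{Re}h(i)} .\tag{29}$$

The upper bound follows from $|\hat F|^2\le C/(1+\zeta^2)$ and the Poisson formula for the bounded nonnegative harmonic function $\operatorname{Re}h$.

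For the lower bound we may assume $h\not\equiv0$. Then $\operatorname{Re}h>0$, by (18) and the minimum principle. Thus $\operatorname{Re}h^{-1/2}$ is positive and harmonic, and it is at least $|h|^{-1/2}/\sqrt2$. A positive harmonic function dominates the Poisson integral of its boundary values.

Let $J$ be a fixed bounded interval on which $|\hat F|\ge c$. Jensen's inequality and (18) give

$$|h(i)|^{-1/2}\ge c\int_J|h|^{-1/2}\ge c\Big(\int_J|h|^2\Big)^{-1/4}\ge c\,\varepsilon_{\rm lin}^{-1/2}.$$

This proves (29). Combining it with (28) gives (12) and completes the proof of Theorem 1. ∎

### E. Graphs attached to one site

It remains to express $\varepsilon$ through $\mathcal R$ and $\mathcal T$. Let $\psi_1,\psi_2$ be the restrictions of $\psi$ to the two leads, and put $u=\psi_1-\psi_2$. Then $u_0=0$, so $u$ solves the linear half-line Dirichlet equation with a source $\Lambda f$, where

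$$|f|\le\tfrac32\big(|\psi_1|^2+|\psi_2|^2\big)|u| .$$

The graph does not appear in this equation. The function $u^0=I[F]-O[F]$ solves the source-free equation with residual $O(\gamma^{-2})$, and $u=u^0+O(1/\gamma)$ at $s_-$.

The Dirichlet propagator has kernel $i^{n-n'}J_{n-n'}(\tau)-i^{n+n'}J_{n+n'}(\tau)$. The Bessel functions satisfy $|J_n(\tau)|\le|\tau|^{-1/3}$ for all integers $n$ [15]. Since $\|f\|_1\le\frac32\|u\|_\infty$, Duhamel's formula gives

$$\sup_s\|u\|_\infty\le C\gamma^{-1/2}+C\eta+C|\Lambda|(M\gamma)^{2/3}\sup_s\|u\|_\infty .$$

By (5), $|\Lambda|(M\gamma)^{2/3}\le\lambda c_0^{2/3}$ and $\eta\le c_0\gamma^{-1/2}$. For small $c_0$ it follows that $\|u\|_\infty\le C\gamma^{-1/2}$.

On the leads $|\psi|^2\le C/\gamma+2|w|^2$, so $\|f\|_2\le C(\gamma^{-1}+\gamma^{-1/2}d^2)$. A second use of Duhamel's formula, together with (28), gives at $s_+$

$$\psi_1-\psi_2=-O[F]+O\big(\eta+c_0\,\varepsilon_{\rm lin}^2\big).\tag{30}$$

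For reflection, $\varepsilon^2=\|\psi_1+O[F]\|^2+\mathcal T+N$. By (30), $\psi_1+O[F]$ equals $\psi_2$ up to the stated error. Since $2\mathcal T+N=1-\mathcal R+\mathcal T$, we find

$$\varepsilon=\sqrt{1-\mathcal R+\mathcal T}+O\big(\eta+c_0\,\varepsilon_R^2\big).\tag{31}$$

Transmission is treated in the same way, with $\mathcal R$ and $\mathcal T$ exchanged. Equations (11) and (31) give (15).

For small $c_0$, (28) and (31) also show that $\sqrt{1-\mathcal R+\mathcal T}$ lies between $c\,\varepsilon_R-C\eta$ and $C(\varepsilon_R+\eta)$. Moreover,
$$1-\mathcal R\le1-\mathcal R+\mathcal T\le2(1-\mathcal R).$$
The analogous bounds hold for transmission.

Finally, $g$ maps the lower half-plane into the upper one. By the Schwarz–Pick lemma, $|g|$ changes by a bounded factor between points at bounded hyperbolic distance. So the value of $g$ entering $t(i)$ in (10) has modulus comparable to $|g_\gamma|$. It has positive imaginary part, and hence

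$$|t(i)|\asymp\frac1{1+|g_\gamma|},\qquad|1-t(i)|\asymp\frac{|g_\gamma|+1/\gamma}{1+|g_\gamma|}.$$

Now (29) and $\eta^2\le C/\gamma$ give (13) and (14). ∎

## V. Finite linear chains

We begin with a chain of one site. It shows that Theorem 2 cannot be extended to a graph-independent plane-wave formula for intermediate values of $\mathcal R$.

Attach a single site $\alpha$ with $A^0=2\cos k$, so that it is exactly resonant. Give the link the weight $\beta=2v\sqrt{\Gamma/\gamma}$, with $\Gamma>1$. Take $F=\operatorname{sech}(s)/\sqrt2$, $\Lambda=2|\cos k|/\gamma$ and $s_\pm=\pm\log\gamma$. By (10), the plane-wave reflection coefficient averaged over the soliton spectrum tends, as $\gamma\to\infty$, to

$$\mathcal R_{\rm pw}=\int\frac{\Gamma^2}{\zeta^2+\Gamma^2}\,|\hat F(\zeta)|^2d\zeta .$$

**Proposition 3.** *For every $\delta>0$ there are $\Gamma>1$ and $k\in(\pi/2,\pi)$ such that $\mathcal R_{\rm pw}>1-\delta$, while the solution of (4) has $\mathcal T>1-\delta$ for all large $\gamma$.*

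*Proof.* Fix $\Gamma$ with $\mathcal R_{\rm pw}>1-\delta$. In this proof, constants may depend on $\Gamma$. Let $\phi$ solve

$$i\phi'+i\Gamma\phi+\sqrt\Gamma\,F=\kappa|\phi|^2\phi,\qquad\phi(-\infty)=0 .\tag{32}$$

A contraction argument near $-\infty$ gives such a solution. The bound $|\phi|'\le-\Gamma|\phi|+\sqrt\Gamma F$ makes it global, with $|\phi|\le Ce^{-|s|}$. By (32), its first three derivatives decay in the same way.

Set $\Phi(\alpha)=\phi$ and $\Phi(0)=\gamma^{-1/2}(F+i\sqrt\Gamma\phi)$. Then $B=(i\sqrt\Gamma\phi,\;F+i\sqrt\Gamma\phi)$. Define $U$ by (20). The bracket in (21) equals $\kappa|\phi|^2\phi$ at $\alpha$ and is $O(\gamma^{-1/2})$ at $0$. Thus $U$ solves the full equation (4) with residual $O(\gamma^{-3/2})$.

For $w=\psi-U$ we have, at each site,
$$\big|\operatorname{Im}\bar w(|\psi|^2\psi-|U|^2U)\big|\le(2|U|+|w|)\,|U|\,|w|^2 .$$
Since $\|w\|\le C$, this gives

$$\|w\|'\le C\gamma^{-1/2}+C\big(e^{-|s|}+\gamma^{-1/2}\big)\|w\| .$$

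By Gronwall's inequality, $\|w\|\le C\gamma^{-1/2}\log\gamma$. Hence $\mathcal R\to\Gamma\|\phi\|_2^2$ and $\mathcal R+\mathcal T\to1$ as $\gamma\to\infty$.

Multiply (32) by $\bar\phi'+\Gamma\bar\phi$, take the real part and integrate. Separately, multiply it by $\bar\phi$, take the imaginary part and integrate. The results are

$$\kappa\Gamma\|\phi\|_4^4=\sqrt\Gamma\int(\Gamma F-F')\operatorname{Re}\phi,\qquad\Gamma\|\phi\|_2^2=\sqrt\Gamma\int F\operatorname{Im}\phi .$$

Hölder's inequality gives $\Gamma\|\phi\|_2^2\le C_\Gamma\,\kappa^{-1/3}$, with $C_\Gamma$ independent of $k$. Since $\kappa=2|\cot k|$, it suffices to fix $k$ close enough to $\pi$. ∎

These solitons are large and fast in the sense of [1], because $k$ is fixed and $\gamma\to\infty$. The mechanism is the nonlinear detuning described in [12]. There is no conflict with Theorem 2, since $|g_\gamma|\to2v\Gamma$ remains finite.

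The example also shows that the bound on $|\Lambda|\gamma$ in (3) cannot be dropped. At fixed $k$, let $\Gamma\to\infty$, with $\Lambda\gamma$ and then $\gamma$ growing sufficiently fast. Then $|g_\gamma|\to\infty$, but $\mathcal R\to0$.

We now attach an unweighted chain of $L$ sites. Then $g(2\cos q)=\sin Lq/\sin(L+1)q$, so

$$|g_\gamma|^2=\frac{\sin^2Lk+\sinh^2(L/\gamma)}{\sin^2(L+1)k+\sinh^2\big((L+1)/\gamma\big)} .\tag{33}$$

This is bounded above and below when $L/\gamma$ is bounded away from zero. The two sines cannot both be small. Theorem 2 therefore gives, for arbitrary $L=L(\gamma)$,

$$\begin{aligned}\mathcal R\to1&\iff L/\gamma\to0\ \text{ and }\ \sin(L+1)k\to0,\\ \mathcal T\to1&\iff L/\gamma\to0\ \text{ and }\ \sin Lk\to0 .\end{aligned}\tag{34}$$

The resonances found in [1] thus persist exactly for $L=o(\gamma)$. For loops, [5] anticipated that the linear approximation should be reasonable when $L\lesssim\gamma$.

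The loss at an exact resonance can also be computed. Suppose that $\sin(L+1)k=0$ and $M\ll L\ll\gamma$. Expanding (10) gives $|t(\zeta)|\sim2L|\zeta|/\gamma$ for fixed real $\zeta$, and $|t(\zeta)|\le CL|\zeta|/\gamma$ for all real $\zeta$. Also $\operatorname{Re}t=|t|^2$ on the real axis. By dominated convergence and (15),

$$1-\mathcal R+\mathcal T=8\|F'\|_2^2\,(L/\gamma)^2\,(1+o(1)).$$

## VI. Cayley trees

Insert one new site between $0$ and $\alpha$. This replaces $g$ by $1/(E-g)$. By Theorem 2, $\mathcal R\to1$ before the insertion if and only if $\mathcal T\to1$ after it. The exchange of resonances between generations observed in [1] is thus a nonlinear statement, valid for graphs of any size.

For a Cayley tree with fixed branching rate $p\ge2$ and $L$ generations, the recursion is $g_L=1/(E-p\,g_{L-1})$, with $g_0=0$. Its solution at $E=2\cos(k+i/\gamma)$ is

$$g_\gamma=\frac1{\sqrt p}\,\frac{\sin Lq}{\sin(L+1)q},\qquad\sqrt p\,\cos q=\cos(k+i/\gamma).$$

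With $k'=\arccos(p^{-1/2}\cos k)$, we have
$$q=k'+\frac{iv}{\gamma\sqrt p\,\sin k'}+O(\gamma^{-2}).$$
The argument following (33) applies, and (34) holds with $k$ replaced by $k'$. The relevant size is the depth of the tree. Perfect resonances survive on trees with $e^{o(\gamma)}$ sites.

## VII. Further examples and a limit on filters

*Loops.* If both ends of a chain of $L$ sites are linked to $0$, then
$$g(2\cos q)=\frac{2\cos\frac{(L-1)q}2}{\cos\frac{(L+1)q}2}.$$
Perfect reflection holds exactly when $L/\gamma\to0$ and $\cos\frac{(L+1)k}2\to0$. Perfect transmission holds exactly when $L/\gamma\to0$ and $\cos\frac{(L-1)k}2\to0$.

*Stars and complete graphs.* A $p$-star attached by its center has $g=E/(E^2-p)$. For $p\ge5$, (14) gives $1-\mathcal T\le C(1/p+1/\gamma)$, so large stars transmit at every momentum. A complete graph $K_{L+1}$ containing the site $0$ has $g=L/(E-L+1)$. This tends to $-1$ as $L\to\infty$, so neither kind of resonance occurs.

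*Infinite graphs.* Fix an infinite $G^0$, and let $\nu_s$ be the singular part of the spectral measure of $b$. By de la Vallée Poussin's theorem [16], $|g(E-iy)|\to\infty$ as $y\downarrow0$ for $\nu_s$-almost every $E$. Solitons are perfectly reflected at all such energies in $(-2,2)$, including those in the singular continuous spectrum.

*Optimality of the exponents.* Fix the graph, give the link the weight $\beta$, and let $\gamma\to\infty$. A semi-infinite chain has $g_\gamma\to\beta^2e^{ik}$. By (10) and (15), $1-\mathcal R\asymp\beta^{-2}$ for large $\beta$ and $1-\mathcal T\asymp\beta^2$ for small $\beta$. A single site with $A^0=2\cos k-1$ has $g_\gamma\to\beta^2$, and the corresponding orders are $\beta^{-4}$ and $\beta^4$. All four powers of $|g_\gamma|$ in (13) and (14) are therefore attained.

*Band-pass filters.* Because Theorem 2 is uniform, it also limits what any design can achieve.

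**Corollary 4.** *Let $K\subset(0,\pi)$ be a compact interval. Fix $\gamma$ and any graph attached to one site. Let $K_R$ and $K_T$ be the sets of $k\in K$ for which $\mathcal R\ge1-\delta$ and $\mathcal T\ge1-\delta$, respectively. Their Lebesgue measures satisfy*

$$|K_R|\,|K_T|\le C(\delta+\eta^2).$$

*For a single link of unit weight, $|K_R|\le C\sqrt{\delta+\eta^2}$. Here $C$ depends only on $K$, $\lambda$ and $F$.*

*Proof.* We may assume that $\delta+\eta^2$ is small. Put $G(z)=g(-z-i/\gamma)$, which has positive imaginary part for $\operatorname{Im}z\ge0$. By the Schwarz–Pick lemma, $|g_\gamma|\asymp|G(-2\cos k)|$. By (13) and (14), $|G|\ge y$ on $K_R$ and $|G|\le1/y$ on $K_T$, where $y=c(\delta+\eta^2)^{-1/2}$.

We now use the classical weak-type argument [17]. The function $\operatorname{Re}[G/(G+iy)]$ is positive and harmonic. It is at least $1/2$ wherever $|G|\ge y$, and at most $|G(i)|/y$ at $z=i$. The Poisson formula gives $|K_R|\le C|G(i)|/y$.

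The same argument for $-1/G$ gives $|K_T|\le C/(y|G(i)|)$. Multiplying the two bounds proves the first claim. For a unit link $|G(i)|\le1$, which proves the second. ∎

Thus no graph attached to one site can reflect one fixed band of solitons and transmit another with arbitrarily small loss. With a single unit link it cannot reflect a fixed band with arbitrarily small loss at all.

## VIII. Conclusions

We have obtained a necessary and sufficient criterion for perfect reflection and transmission of DNLSE solitons, with bounds that are uniform over all attached graphs. It replaces the energy levels used in [1] by the Green function at momentum $k+i/\gamma$. Near a perfect resonance, the linear theory gives the loss to leading order, up to the error $\eta$ in (15). Elsewhere it can predict almost total reflection for a soliton that is almost totally transmitted.

The results have three limits. They cover times up to order $\gamma^{3/2}$, and do not describe the reshaping of the outgoing pulse on the scale $\gamma^2$. Their constants deteriorate as $k$ approaches the band edge, and Proposition 3 shows that this is unavoidable. For general networks, Theorem 1 characterizes passage without a delay comparable to the collision time. For graphs attached to one site this is no restriction, by (31). Characterizing delayed perfect passage through a general nonlinear network remains open.
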